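\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vA}{\mathbf{A}}
\newcommand{\vD}{\mathbf{D}}
\newcommand{\vI}{\mathbf{I}}
\newcommand{\vzero}{\mathbf{0}}
\newcommand{\vPhi}{{\boldsymbol\Phi}}
\newcommand{\vphi}{{\boldsymbol\varphi}}

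\begin{document}

\title{A Short Proof that Subgaussian Mappings Preserve\\ Injectivity and the Null Space Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Signals that are sparse in a dictionary $\vD$ can be recovered from few random measurements because a random map $\vPhi$ is unlikely to destroy the null space property of $\vD$. Casazza, Chen, and Lynch deduced this from a general theorem: if $\vD$ is bounded below on a set $S$ and $\vPhi$ has on the order of $w^2(\vD S)$ independent subgaussian rows, where $w$ is the Gaussian width, then $\vPhi\vD$ is bounded below on $S$ with high probability. Their proof rests on the small ball method, generic chaining, and the majorizing measure theorem. We prove both the general theorem and its null space version, with the stated constants and probability, without any of these tools. They are replaced by one argument of less than a page, in which the inequalities of Cauchy--Schwarz and Jensen show that a finite exponential moment $H$ satisfies $H\le\sqrt H$.
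\end{abstract}

\section{Introduction}\label{sec:intro}

Compressed sensing seeks to reconstruct a signal $\vz_0\in\R^d$ from noisy data $\vb=\vPhi\vz_0+\ve\in\R^m$, where $\|\ve\|_2\le\varepsilon$ and $m$ is much smaller than $d$; see \cite{FR13}. Suppose that $\vz_0=\vD\vx_0$ for a dictionary $\vD\in\R^{d\times n}$ and an $s$-sparse vector $\vx_0$. The $\ell_1$-synthesis method returns $\vD\widehat\vx$, where $\widehat\vx$ minimizes $\|\vx\|_1$ subject to $\|\vb-\vPhi\vD\vx\|_2\le\varepsilon$. Its performance is governed by the set
\[
S_\gamma:=\{\vx\in\R^n:\ \|\vx\|_2=1,\ \ \|\vx_J\|_1\ge\gamma\|\vx_{J^c}\|_1\text{ for some index set $J$ with }|J|\le s\},
\]
where $1\le s\le n$ and $0<\gamma<1$. A matrix $\vA$ has the \emph{stable null space property (NSP)} of order $s$ if its kernel misses $S_\gamma$, or equivalently if $\inf_{\vx\in S_\gamma}\|\vA\vx\|_2>0$. When $\vPhi\vD$ has this property, $\ell_1$-synthesis recovers $\vx_0$ and $\vz_0$ stably \cite[Theorem 1.1]{CCL}. This leads to two questions about a matrix $\vPhi$ with independent subgaussian rows.
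\begin{itemize}
\item[(Q1)] If $\vD$ is bounded below on a set $S$, how many rows make $\vPhi\vD$ bounded below on $S$?
\item[(Q2)] How large is this number for $S=S_\gamma$?
\end{itemize}
Casazza, Chen, and Lynch \cite[Theorems 3.1 and 3.3]{CCL} showed that $O(w^2(\vD S))$ rows suffice in (Q1) and $O(s\log(\sqrt2n/s))$ rows suffice in (Q2). Before describing a simpler proof, we review what the known proofs require.

\subsection{The Case of a General Set}

The answer to (Q1) in \cite{CCL} follows Tropp \cite{T15}. It starts from Mendelson's small ball method \cite{KM15}, which combines the bounded difference inequality, symmetrization, and the contraction principle. One of the resulting terms is estimated by the Paley--Zygmund inequality. The other is estimated by Talagrand's comparison theorem, which bounds the supremum of a subgaussian process by a Gaussian width and is obtained from generic chaining and the majorizing measure theorem \cite{Ta87,Ta14}. For isotropic rows there are earlier results of Mendelson, Pajor, and Tomczak-Jaegermann \cite{MPT07}, and a shorter route due to Liaw, Mehrabian, Plan, and Vershynin \cite{LMPV}. Following Schechtman \cite{S06}, the latter authors show that $\vz\mapsto\|\vPhi\vz\|_2-\sqrt m\|\vz\|_2$ has subgaussian increments, and then they too invoke Talagrand's theorem.

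The main difficulty of (Q1) therefore lies in the comparison theorem, which has recently received new proofs. Liu \cite{Liu25} reduces it by tensorization to the Dudley--Fernique theorem on stationary processes; see also van Handel \cite{vH25}. Zadik \cite{Z26}, followed by Pathak and Zhivotovskiy \cite{PZ26b}, proves the lower bound in the majorizing measure theorem from an integral formula for the width, mutual information estimates, and Liu's minimax argument for a rate-distortion integral. A chaining upper bound must then be added to obtain the comparison. The short note of Song and Talagrand \cite{ST26} takes the comparison theorem as an input and strengthens it.

\subsection{The Null Space Case}

To answer (Q2), the authors of \cite{CCL} estimate $w(\vD S_\gamma)$ by means of a dual cone, soft thresholding, and a bound on order statistics. For sets of this particular shape the majorizing measure theorem can be avoided, even with heavy-tailed rows. This was done by Dirksen, Lecu\'e, and Rauhut \cite{DLR18} for $\vD=\vI$ and by Abdalla and K\"ummerle \cite{AK21} for dictionaries. Those proofs still use the small ball method and order statistics, and they do not address (Q1).

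\subsection{Contribution and Organization}

We answer (Q1) by applying a single exponential moment bound, Theorem \ref{thm:key}, to the process $\vz\mapsto\|\vPhi\vz\|_1$. This bound supplies the Gaussian width and the failure probability at the same time. It is proved here from scratch, without nets, partitions, entropy numbers, or a concentration theorem. The passage to (Q2) then takes a few lines, since it needs only the $\ell_1$ and $\ell_2$ norms of the vectors in $S_\gamma$. The one outside result we use is the Sudakov--Fernique inequality. It serves only to save a factor of $2$ when vectors are normalized, and it is not needed for (Q2); see Remark \ref{rem:SF}.

Several ingredients come from earlier work. The penalized width $F_\lambda$ of Section \ref{sec:key} is used by Zadik \cite{Z26}, and inequality \eqref{equ:drop} is a one-step form of the integral formulas of \cite{Z26} and \cite[Theorem 2.2]{PZ26a}. Paying for an approximation error with the change of a penalized functional between two scales is the idea of van Handel's interpolation method \cite{vH18}. Lemma \ref{lem:shift} is the usual Gaussian change of measure of the PAC-Bayesian method \cite{AC11,O16}, and multiscale versions of that method appear in \cite{AB07,CR23}. Treating a norm of $\vPhi\vz$ as a process with subgaussian increments follows \cite{S06,LMPV}, and thresholding is a standard way to estimate widths \cite[Chapter 9]{FR13}. What we believe to be new is the self-improving argument that proves Theorem \ref{thm:key}.

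Section \ref{sec:prelims} collects definitions and standard facts. Section \ref{sec:main} states the two theorems, Section \ref{sec:proofs} proves them, and Section \ref{sec:concl} records two by-products.

\section{Preliminaries}\label{sec:prelims}

The columns of $\vD$ are $\vd_1,\dots,\vd_n$, and the sets $S$, $T$, and $Z$ below are nonempty. Throughout, $\vg\sim N(\vzero,\vI_d)$ is independent of all other random variables, and $\E_\vg$ denotes expectation over $\vg$ alone.

\subsection{The Gaussian Width}

\begin{definition}
A set $T\subset\R^d$ has \emph{Gaussian width} $w(T):=\E\sup_{\vz\in T}\langle\vg,\vz\rangle$.
\end{definition}

\begin{lemma}[Sudakov--Fernique, {\cite[Theorem 7.2.11]{V18}}]\label{lem:SF}
If $Z\subset\R^d$ is finite and $\vu:Z\to\R^d$ satisfies $\|\vu(\vz)-\vu(\vy)\|_2\le\|\vz-\vy\|_2$ for all $\vy,\vz\in Z$, then $w(\vu(Z))\le w(Z)$.
\end{lemma}

The next lemma gives the cost of translating a Gaussian vector.

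\begin{lemma}\label{lem:shift}
For every bounded measurable $h:\R^d\to\R$ and every $\va\in\R^d$,
\[
\log\E e^{h(\vg)}\ge\E h(\vg+\va)-\tfrac12\|\va\|_2^2 .
\]
\end{lemma}

\begin{proof}
A change of variables gives $\E e^{h(\vg)}=\E\exp\big(h(\vg+\va)-\langle\vg,\va\rangle-\frac12\|\va\|_2^2\big)$. Now apply Jensen's inequality.
\end{proof}

\subsection{Subgaussian Vectors}

We work with the same class of distributions as \cite{CCL,T15}.

\begin{definition}\label{def:sg}
Let $\alpha,\sigma>0$. A centered random vector $\vphi\in\R^d$ is \emph{subgaussian with parameters $(\alpha,\sigma)$} if, for all unit vectors $\vz$ and all $t>0$,
\[
\E|\langle\vphi,\vz\rangle|\ge\alpha
\qquad\text{and}\qquad
\Pr(|\langle\vphi,\vz\rangle|\ge t)\le2e^{-t^2/(2\sigma^2)}.
\]
\end{definition}

We need the usual passage from tails to exponential moments, with explicit constants.

\begin{lemma}\label{lem:mgf}
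If $\Pr(|Y|\ge t)\le2e^{-t^2/(2\tau^2)}$ for all $t>0$, then $\E Y^2\le4\tau^2$ and $\E e^{Y-\E Y}\le e^{4\tau^2}$. In particular, $\alpha\le2\sigma$ in Definition \ref{def:sg}.
\end{lemma}

\begin{proof}
Integrating the tail gives $\E Y^{2k}\le2\,k!\,(2\tau^2)^k$ for $k\ge1$. Since $2(k!)^2\le(2k)!$, summing the Taylor series gives $\E\cosh Y\le e^{2\tau^2}$. By Jensen's inequality and the AM--GM inequality,
\[
\E e^{Y-\E Y}\le\E e^{Y}\,\E e^{-Y}\le(\E\cosh Y)^2\le e^{4\tau^2}.\qedhere
\]
\end{proof}

\section{Main Results}\label{sec:main}

The following are Theorems 3.1 and 3.3 of \cite{CCL}. From now on, the rows of $\vPhi\in\R^{m\times d}$ are independent copies $\vphi_1,\dots,\vphi_m$ of a subgaussian vector with parameters $(\alpha,\sigma)$, and $C$ is any number with $C\ge\sqrt2$.

\begin{theorem}[Preservation of lower bounds]\label{thm:S}
Let $\vD\in\R^{d\times n}$ and $S\subset\R^n$ satisfy $\inf_{\vx\in S}\|\vD\vx\|_2\ge\eta>0$. If
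\begin{equation}\label{equ:m}
m\ge\frac{4^8}{\eta^2}\frac{\sigma^6}{\alpha^6}C^2w^2(\vD S),
\end{equation}
then with probability at least $1-\exp\big(-m\alpha^4/(64^2\sigma^4)\big)$,
\[
\inf_{\vx\in S}\|\vPhi\vD\vx\|_2\ge\frac{\alpha\eta\sqrt m}{64}\ge C\sigma w(\vD S).
\]
\end{theorem}

\begin{remark}\label{rem:C}
The range $C\ge\sqrt2$ includes the unspecified universal constant of \cite{CCL}. That constant is defined in \cite[Lemma 2.6]{CCL} by the requirement that
\[
\E\sup_{\vz\in T}\Big\langle\vz,\frac1{\sqrt m}\sum_{i=1}^m\varepsilon_i\vphi_i\Big\rangle\le C\sigma w(T)
\]
for all sets $T$ and all subgaussian distributions, where the $\varepsilon_i$ are independent random signs. Take $d=m=1$ and $T=\{\pm1\}$, and let $\vphi_1$ be a random sign, for which $\sigma^2=1/(2\log2)$ is admissible. The left side is $1$ and $w(T)=\sqrt{2/\pi}$, so $C\ge\sqrt{\pi\log2}>\sqrt2$.
\end{remark}

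\begin{theorem}[Preservation of the null space property]\label{thm:main}
Let $\vD\in\R^{d\times n}$ satisfy $\inf_{\vx\in S_\gamma}\|\vD\vx\|_2\ge\eta>0$ and $\max_j\|\vd_j\|_2^2\le\rho$. If
\begin{equation}\label{equ:mnsp}
m\ge\frac{36\cdot4^8}{\eta^2}\frac{\sigma^6}{\alpha^6}\frac{\rho}{\gamma^2}C^2s\log\Big(\frac{\sqrt2n}{s}\Big),
\end{equation}
then with probability at least $1-\exp\big(-m\alpha^4/(64^2\sigma^4)\big)$, the matrix $\vPhi\vD$ has the stable NSP of order $s$ and $\inf_{\vx\in S_\gamma}\|\vPhi\vD\vx\|_2\ge C\sigma w(\vD S_\gamma)$.
\end{theorem}

\section{Proofs of the Results}\label{sec:proofs}

\subsection{A Self-Improving Inequality}\label{sec:key}

\begin{theorem}\label{thm:key}
Let $U\subset\R^d$, and let $(X_\vz)_{\vz\in U}$ be real random variables such that
\begin{equation}\label{equ:inc}
\E e^{\lambda(X_\vz-X_\vy)}\le e^{\lambda^2\|\vz-\vy\|_2^2/2}\qquad\text{for all }\vy,\vz\in U\text{ and }\lambda>0.
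\end{equation}
Then for every finite $T\subset U$, every $\vy\in U$, and every $\lambda>0$,
\[
\E\exp\Big(\max_{\vz\in T}\big[\lambda(X_\vz-X_\vy)-4\lambda^2\|\vz-\vy\|_2^2\big]\Big)\le e^{20\lambda w(T)}.
\]
\end{theorem}

For $X_\vz=\langle\vg,\vz\rangle$, with $1/2$ and $1$ in place of $4$ and $20$, this is the McMullen--Vitale bound on the Wills functional \cite{M91,V96}, which we do not use. The idea of the proof is to pass from $\vy$ to $\vz$ through the point $\vp\in T$ nearest to a noisy copy of $\vz$. The noise lets us replace the law of $\vp$ by a law that does not depend on $\vz$. The remaining step, from $\vp$ to $\vz$, is the same problem with $2\lambda$ in place of $\lambda$.

\begin{proof}
For $\lambda>0$, $\vz\in T$, and $\vy\in U$, define
\begin{align*}
F_\lambda(\vz)&:=\E_\vg\max_{\vp\in T}\Big[\langle\vg,\vp-\vz\rangle-\frac\lambda2\|\vp-\vz\|_2^2\Big],\\
M(\lambda,\vy)&:=\max_{\vz\in T}\Big[\lambda(X_\vz-X_\vy)-4\lambda^2\|\vz-\vy\|_2^2-20\lambda F_\lambda(\vz)\Big],
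\end{align*}
and let $H:=\sup_{\lambda>0,\,\vy\in U}\E e^{M(\lambda,\vy)}$. Dropping the quadratic term shows that $F_\lambda(\vz)\le w(T)$, so it is enough to prove $H\le1$. Choosing $\vp=\vz$ shows that $F_\lambda(\vz)\ge0$, so bounding a maximum of exponentials by their sum and using \eqref{equ:inc} gives $H\le|T|<\infty$. It therefore suffices to prove $H\le\sqrt H$.

Fix $\lambda$ and $\vy$. For $\vp\in T$, put
\[
f(\vp):=\tfrac12M(2\lambda,\vp)+\lambda(X_\vp-X_\vy)-\lambda^2\|\vp-\vy\|_2^2 .
\]
By the Cauchy--Schwarz inequality and \eqref{equ:inc},
\begin{equation}\label{equ:CS}
\E e^{f(\vp)}\le\Big(\E e^{M(2\lambda,\vp)}\Big)^{1/2}\Big(\E e^{2\lambda(X_\vp-X_\vy)-2\lambda^2\|\vp-\vy\|_2^2}\Big)^{1/2}\le\sqrt H .
\end{equation}
Now fix a realization of the process and a point $\vz\in T$. Using $\vz$ as a candidate in the maximum $M(2\lambda,\vp)$, together with $\|\vp-\vy\|_2^2\le2\|\vp-\vz\|_2^2+2\|\vz-\vy\|_2^2$, we get
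\begin{equation}\label{equ:f}
f(\vp)\ge\lambda(X_\vz-X_\vy)-2\lambda^2\|\vz-\vy\|_2^2-20\lambda\Big(F_{2\lambda}(\vz)+\frac\lambda2\|\vp-\vz\|_2^2\Big)\qquad\text{for all }\vp\in T.
\end{equation}

Let $\pi(\vv)$ be the point of $T$ nearest to $\vv\in\R^d$, with ties broken by a fixed ordering of $T$, and set $\vp_\vz:=\pi(\vz+\vg/(2\lambda))$. Completing the square shows that $\vp_\vz$ maximizes $\langle\vg,\vp-\vz\rangle-\lambda\|\vp-\vz\|_2^2$ over $\vp\in T$. Thus it attains the maximum in $F_{2\lambda}(\vz)$. It is also a candidate in $F_\lambda(\vz)$, so
\begin{equation}\label{equ:drop}
F_{2\lambda}(\vz)+\frac\lambda2\E_\vg\|\vp_\vz-\vz\|_2^2\le F_\lambda(\vz).
\end{equation}
Apply Lemma \ref{lem:shift} to $h(\vg):=f\big(\pi(\vy+\vg/(2\lambda))\big)$ and $\va:=2\lambda(\vz-\vy)$, for which $h(\vg+\va)=f(\vp_\vz)$. By \eqref{equ:f} and \eqref{equ:drop},
\begin{align*}
\log\E_\vg e^{h(\vg)}&\ge\E_\vg f(\vp_\vz)-2\lambda^2\|\vz-\vy\|_2^2\\
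&\ge\lambda(X_\vz-X_\vy)-4\lambda^2\|\vz-\vy\|_2^2-20\lambda F_\lambda(\vz).
\end{align*}
The left side does not depend on $\vz$. Maximizing over $\vz\in T$ gives
\[
e^{M(\lambda,\vy)}\le\E_\vg e^{h(\vg)}=\sum_{\vp\in T}\Pr\big(\pi(\vy+\vg/(2\lambda))=\vp\big)\,e^{f(\vp)}.
\]
The weights are deterministic and sum to one, so \eqref{equ:CS} yields $\E e^{M(\lambda,\vy)}\le\sqrt H$. Since $\lambda$ and $\vy$ were arbitrary, $H\le\sqrt H$.
\end{proof}

\subsection{Lower Bounds Under a Random Map}\label{sec:lower}

\begin{theorem}\label{thm:inf}
Suppose that $\inf_{\vx\in S}\|\vD\vx\|_2\ge\eta>0$. For every $t>0$, with probability at least $1-e^{-t^2}$,
\begin{equation}\label{equ:inf}
\inf_{\vx\in S}\|\vPhi\vD\vx\|_2\ge\alpha\eta\sqrt m-40\sqrt2\,\sigma w(\vD S)-8\sqrt2\,\sigma\eta t .
\end{equation}
\end{theorem}

\begin{proof}
It suffices to prove the same bound for $\min_{\vz\in Z}\|\vPhi\vz\|_2$, where $Z\subset\vD S$ is finite. Indeed, as $Z$ increases to a countable dense subset of $\vD S$, the corresponding events decrease to \eqref{equ:inf}. Put $\vu(\vz):=\eta\vz/\|\vz\|_2$ and $T:=\vu(Z)$. For $\vy,\vz\in Z$,
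\[
\|\vz-\vy\|_2^2=(\|\vz\|_2-\|\vy\|_2)^2+\frac{\|\vz\|_2\|\vy\|_2}{\eta^2}\|\vu(\vz)-\vu(\vy)\|_2^2\ge\|\vu(\vz)-\vu(\vy)\|_2^2,
\]
so $w(T)\le w(Z)\le w(\vD S)$ by Lemma \ref{lem:SF}. Since $\|\vPhi\vz\|_2\ge\|\vPhi\vu(\vz)\|_2$ on $Z$, we only need to bound $\vPhi$ from below on $T$.

Consider the process
\[
X_\vz:=\frac{\E\|\vPhi\vz\|_1-\|\vPhi\vz\|_1}{\sigma\sqrt{8m}},\qquad\vz\in\R^d.
\]
For $\vy\ne\vz$ and $\lambda>0$, we have $\lambda(X_\vz-X_\vy)=\sum_{i=1}^m(Y_i-\E Y_i)$, where
\[
Y_i:=\frac{\lambda\big(|\langle\vphi_i,\vy\rangle|-|\langle\vphi_i,\vz\rangle|\big)}{\sigma\sqrt{8m}}
\qquad\text{satisfies}\qquad
|Y_i|\le\frac{\lambda|\langle\vphi_i,\vz-\vy\rangle|}{\sigma\sqrt{8m}}.
\]
The $Y_i$ are independent, so Lemma \ref{lem:mgf} with $\tau=\lambda\|\vz-\vy\|_2/\sqrt{8m}$ gives \eqref{equ:inc}.

Apply Theorem \ref{thm:key} with $\vy=\vzero$ and $\lambda=t/(2\eta)$. As $X_\vzero=0$ and all points of $T$ have norm $\eta$, Markov's inequality gives
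\[
\Pr\Big(\max_{\vz\in T}X_\vz>20w(T)+4\eta t\Big)\le e^{4\lambda^2\eta^2-4\lambda\eta t}=e^{-t^2}.
\]
Finally, $\E\|\vPhi\vz\|_1\ge m\alpha\eta$ on $T$. Outside the event above, every $\vz\in T$ therefore satisfies
\[
\|\vPhi\vz\|_2\ge\frac{\|\vPhi\vz\|_1}{\sqrt m}\ge\alpha\eta\sqrt m-\sqrt8\,\sigma X_\vz\ge\alpha\eta\sqrt m-\sqrt8\,\sigma\big(20w(\vD S)+4\eta t\big).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:SF}
If $S=-S$, as is the case for $S_\gamma$, we may take $Z=-Z$. Then $w(Z)=\E\max_{\vz\in Z}|\langle\vg,\vz\rangle|$, and $w(T)\le w(Z)$ is obvious without Lemma \ref{lem:SF}. In general the lemma only saves a factor of $2$. To see this, let $\vv$ be a shortest vector of $Z$. Increasing $\eta$ only increases $w(T)$, so assume $\eta=\|\vv\|_2$. With $\theta=\eta/\|\vz\|_2$, we have $\vu(\vz)-\vv=\theta(\vz-\vv)-(1-\theta)\vv$. The first term contributes at most $w(Z)$ to $w(T)$. So does the second, because $(1-\theta)\|\vv\|_2\le\|\vz-\vv\|_2$ places it in a segment no longer than the diameter of $Z$.
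\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:S}]
Put $a:=\alpha\eta\sqrt m/64$ and $t:=\sqrt m\,\alpha^2/(64\sigma^2)$, so that $e^{-t^2}$ is the required failure probability. By \eqref{equ:m} and $\alpha\le2\sigma$,
\[
\sqrt2\,\sigma w(\vD S)\le C\sigma w(\vD S)\le\frac{\alpha^2}{4\sigma^2}\,a\le a
\qquad\text{and}\qquad
\sigma\eta t=\frac\alpha\sigma\,a\le2a .
\]
Hence the right side of \eqref{equ:inf} is at least $(64-40-16\sqrt2)a\ge a\ge C\sigma w(\vD S)$.
\end{proof}

\subsection{Bounding the Gaussian Width}\label{sec:gw}

It remains to give a short proof of the estimate in \cite[Theorem 4.7]{CCL}.

\begin{lemma}\label{lem:width}
If $\max_j\|\vd_j\|_2^2\le\rho$ and $L:=\log(\sqrt2n/s)$, then $w(\vD S_\gamma)\le6\gamma^{-1}\sqrt{\rho sL}$.
\end{lemma}

\begin{proof}
Let $\xi_j:=|\langle\vg,\vd_j\rangle|$ and $r:=\sqrt{2\rho L}$, and write $v_+:=\max(v,0)$. Every $\vx\in S_\gamma$ has $\|\vx\|_2=1$ and $\|\vx\|_1\le(1+\gamma^{-1})\|\vx_J\|_1\le2\sqrt s/\gamma$. Therefore
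\[
\langle\vg,\vD\vx\rangle\le\sum_{j=1}^n\big(r+(\xi_j-r)_+\big)|x_j|\le\frac{2r\sqrt s}\gamma+\Big(\sum_{j=1}^n(\xi_j-r)_+^2\Big)^{1/2}.
\]
The Gaussian tail bound $\Pr(\xi_j>v)\le e^{-v^2/(2\rho)}$ gives
\[
\E(\xi_j-r)_+^2\le\int_0^\infty2v\,e^{-(r^2+v^2)/(2\rho)}\,dv=2\rho e^{-L}=\frac{\sqrt2\rho s}{n}.
\]
By Jensen's inequality, $w(\vD S_\gamma)\le\gamma^{-1}\sqrt{8\rho sL}+(\sqrt2\rho s)^{1/2}$. Since $L\ge\log\sqrt2>1/3$, each of the two terms is at most $3\gamma^{-1}\sqrt{\rho sL}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:width}, condition \eqref{equ:mnsp} implies \eqref{equ:m} for $S=S_\gamma$, so Theorem \ref{thm:S} applies. Its lower bound $\alpha\eta\sqrt m/64$ is positive, so the kernel of $\vPhi\vD$ misses $S_\gamma$.
\end{proof}

\section{Conclusions and Discussions}\label{sec:concl}

Both main theorems of \cite{CCL} thus follow from the inequality $H\le\sqrt H$ and routine estimates. Iterating the proof of that inequality would produce a random chain of approximations at dyadic scales. Taking the supremum over $\lambda$ and $\vy$ in the definition of $H$ makes it unnecessary to construct the chain or to sum along it.

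The proof has two by-products. First, Theorem \ref{thm:inf} reduces the factor $\sigma^6/\alpha^6$ in \eqref{equ:m} to $\sigma^2/\alpha^2$. If $m\ge240^2\sigma^2w^2(\vD S)/(\alpha\eta)^2$, then the choice $t=\alpha\sqrt m/(48\sigma)$ gives
\[
\inf_{\vx\in S}\|\vPhi\vD\vx\|_2\ge\frac{\alpha\eta\sqrt m}{2}
\qquad\text{with probability at least }1-\exp\Big(-\frac{m\alpha^2}{48^2\sigma^2}\Big).
\]
Second, applying Jensen's inequality in Theorem \ref{thm:key}, dividing by $\lambda$, and letting $\lambda\to0$ gives
\[
\E\max_{\vz\in T}(X_\vz-X_\vy)\le20\,w(T)
\]
for every process satisfying \eqref{equ:inc}. This is Talagrand's comparison theorem, the deepest result cited in the original proof, now with an explicit constant.

\end{document}
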